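\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\He{${}^3$He-A}
\def\d{{\rm d}}
\def\Op{{\rm Op}}
\def\cB{{\cal B}}
\def\cW{{\cal W}}
\def\Uon{U_{\rm on}}
\def\Uoff{U_{\rm off}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\begin{document}

\noindent{\LARGE\bf Hawking radiation through the singularity\\[4pt]
in a thin film of \He}

\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract:}
{\it A domain wall moving in a thin film of \He\ has a black hole horizon, a white hole horizon, and a curvature singularity between them. Whether it emits Hawking radiation has been left open, since the outgoing modes must first pass through the singularity. We address this question with the dispersive Bogoliubov--de~Gennes Hamiltonian, starting from the ground state of the wall at rest. In the limit where the width $d$ of the wall is much greater than the coherence length $\xi$, we prove that the modes cross the singularity unexcited, and that the horizon radiates thermally for a time $(\hbar/\pi T_H)\ln(d/\xi)$. At normal incidence the radiation then stops, all of the partners end up in the ``baby universe'', and an infalling quantum returns with a probability that we find in closed form. For a wall of any width we prove that the number of quanta produced above any given energy is bounded, no matter how long the wall moves.}

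\section{Introduction and motivation}

The prediction of Hawking radiation takes one piece of input from short distances: the outgoing modes must arrive at the horizon in their local ground state. For a real black hole this has to be assumed. A condensed matter analogue~\cite{Unruh} offers the chance to derive it, because the modes can be followed, with a known Hamiltonian, back to a time before there was any horizon. The same calculation should also reveal the fate of the Hawking partners and of the information that falls in.

The moving domain wall in a film of \He, proposed by Jacobson and Volovik~\cite{JV}, is a demanding place to try this. The quasiparticle ``speed of light'' changes sign at the core of the wall, so the effective spacetime is singular there, and the modes that would carry the radiation come superluminally out of this singularity. Jacobson and Koike~\cite{JK} developed the system into a model of black hole formation and evaporation, with the far side of the wall serving as a baby universe. They had to assume that some radiation is produced, since the singularity might excite the modes and the partners might fill the available negative energy states. They expected the partners to be trapped between the horizons, with about half of their information eventually coming out on each side. To our knowledge these questions have not been settled since.

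A good deal is known about related systems. Volovik~\cite{Vwall} treated transmission through the {\it static} wall, by analytic continuation and semiclassically. Dispersive modes near a single horizon are well understood~\cite{BMPS,Corley,CPF}, and we borrow the momentum space method of those works. The closest precedent for our analysis is that of Corley and Jacobson~\cite{CJ}. They matched WKB wavepackets between two horizons in a nonsingular spacetime and found that fermionic radiation attenuates itself, but they postulated the quantum state rather than obtaining it from the formation process. Coutant and Parentani~\cite{CP} organized the bosonic two-horizon problem in terms of round trip matrices, and showed that the real frequency modes scatter elastically. Radiation that fades at late times has been found with other ultraviolet modifications~\cite{BGJ,Akh}, in some cases after a time logarithmic in the cutoff. Maertens, Bultinck and Van Acoleyen~\cite{MBV} saw numerically a thermal flux, with partners at negative temperature, after a quench of lattice fermions.

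Here we follow the state of the domain wall model from before the wall starts to move, controlling the errors in norm throughout. We obtain two results. The first holds for every width and every subcritical speed: the number of quanta produced above a given energy has a bound independent of the lifetime of the black hole, so there is no steady flux. The second holds in the limit $\xi/d\to0$, at any fixed transverse momentum: Hawking radiation does occur, at the expected temperature, for the time
\beq
t_c=\frac{\hbar}{\pi T_H}\left[\ln\frac{2vd}{c_\perp\xi}
-\frac{v}{c_\perp}\,{\rm artanh}\frac{v}{c_\perp}\right],
\qquad
T_H=\frac{\hbar c_\perp}{2\pi d}\left(1-\frac{v^2}{c_\perp^2}\right).
\label{E:tc}
\eeq
During the second half of this time the modes responsible have come through the singularity. We also determine the radiation in the later periods of length $t_c$, on both sides of the wall.

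The scope of these statements should be made clear from the start. The texture and its motion are prescribed, and the quasiparticles are free. Moreover, the wall that occurs naturally in the film has $d\sim\xi$. Our first result applies to it, but the second requires a separation between the Hawking scale and the dispersive scale that it does not have.

Section~\ref{S:model} sets up the model, and section~\ref{S:pauli} proves the bound. Sections~\ref{S:rel} and~\ref{S:core} treat the propagation at low and at high momentum, and section~\ref{S:hawking} puts these together to find the radiation and the fate of the information. From here on we use units with $\hbar=k_B=c_\perp=d=1$.

\section{Quasiparticles in a moving domain wall}
\label{S:model}

\subsection{Hamiltonian and state}

Let $p=-i\partial_x$, and let $k$ be the conserved momentum along the wall. For the wall at rest the Bogoliubov--de~Gennes Hamiltonian is
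\beq
H=\tfrac12(cp+pc)\,\sigma_3+k\,\sigma_2+h(p^2+k^2)\,\sigma_1,
\qquad c=\tanh x,\qquad h=\xi/d .
\label{E:H}
\eeq
Its classical spectrum $E^2=c^2p^2+k^2+h^2(p^2+k^2)^2$ is that of~\cite{JK}, the operator ordering is that of~\cite{Vwall}, and we have chosen the Nambu basis in which the relativistic velocity is diagonal. Positive energy modes describe quasiparticles of one spin, and holes in the negative energy modes describe those of the other. Since $\sigma_1H+H\sigma_1=2h(p^2+k^2)$, there are no normalizable zero modes. In the ground state the filled modes are those in the range of $P$, the projector onto $H<0$.

In coordinates that follow the wall, the evolution is generated by $H-v(t)p$. We take $v(t)=0$ before a time $-t_1$, and $v(t)=v$ after $t=0$, with $0<v<1$. In between, $v(t)$ is any piecewise continuously differentiable function with $0\le v(t)\le v$, so the start may be gradual or abrupt. We write $\Uon$ for the evolution from $-t_1$ to $0$. Thereafter the generator is the Killing energy
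\beq
K=H-vp .
\eeq
The black and white hole horizons lie at $\pm x_h$, where $\tanh x_h=v$, and the surface gravity is $\kappa=1-v^2=2\pi T_H$. A normalized mode $\phi$ has at time $t$ the occupation number
\beq
n(t)=\|P\,\Uon^\dagger\, e^{iKt}\phi\|^2 .
\label{E:n}
\eeq
The problem is thus to propagate $\phi$ backward in time and find how much of it was initially filled.

Two antiunitary symmetries will save labor:
\beq
({\cal C}\psi)(x)=\sigma_3\bar\psi(x),\qquad
(\Theta\psi)(x)=\sigma_1\bar\psi(-x).
\eeq
The first reverses the signs of $p$, $k$, $H$ and $K$. It exchanges the two species of quasiparticle, so it is enough to count one of them. The second commutes with $p$ and $K$. It reverses time and exchanges the two horizons.

\subsection{Wavepackets far from the wall}
\label{S:far}

Far to the right or left, $H$ and $K$ reduce to operators $H_a$ and $K_a$ with constant $c=a=\pm1$. Their plane waves have energy $E$ and Killing energy $\omega=E-vp$, with
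\beq
|E|\ge\max(|p|,hp^2),\qquad 1-v\le\omega/E\le1+v .
\label{E:signs}
\eeq
For $\omega>|k|\sqrt\kappa$ and small $h$ there is one incoming and one outgoing wave on each side. We normalize them to unit flux, and superpose them with profiles $f=(f_R,f_L)$ to make free packets $\zeta^{\rm in}[f](t)$ and $\zeta^{\rm out}[f](t)$. Here $f(t)=(2\pi)^{-1/2}\int\d\omega\,e^{-i\omega t}\hat f(\omega)$, and $\hat f$ is always taken smooth and compactly supported above the threshold $|k|\sqrt\kappa$.

The group velocities in such a packet are bounded away from zero, and $c-a$ decays exponentially on side $a$. Integration by parts in $\omega$ therefore gives
\beq
\|(K-K_a)\zeta_a(t)\|\le C/t^2
\label{E:cook}
\eeq
for $t\ge1$ if the packet is outgoing and for $t\le-1$ if it is incoming, uniformly for small $h$. We will repeatedly use Duhamel's principle, that an approximate solution departs from the exact one by at most the time integral of the norm of its residual. In the present case it shows that
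\beq
\phi_f=\lim_{s\to\infty}e^{iKs}\zeta^{\rm out}[f](s)
\label{E:out}
\eeq
exists, with a rate uniform in $h$. With $\phi=\phi_f$ and $\|f\|=1$, the number~(\ref{E:n}) is the number of quanta that eventually emerge in the packet $f$ delayed by $t$. We denote it by $n_f(t)$.

For quantities depending on $h$ and on an auxiliary time $s$ we write
\beq
u\simeq u'\quad\hbox{if}\quad
\lim_{s\to\infty}\,\limsup_{h\to0}\,\|u-u'\|=0 ,
\eeq
with $v$, $k$, the starting history and the profiles held fixed. When a further time $t$ ranges over a stated interval, the supremum over $t$ is taken first.

The incoming packets are empty:
\beq
P\,\Uon^\dagger e^{iKt}\zeta^{\rm in}[f](-s)\simeq0\qquad(t\ge0).
\label{E:inempty}
\eeq
To see this we use the following observation. Suppose that on a closed contour in the half plane ${\rm Re}\,z>0$ we have vectors or operators $Y_z$ with
\beq
(H-z)Y_z=Y+O(\delta),\qquad \oint Y_z\,\d z=-2\pi i\,Y .
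\label{E:contour}
\eeq
Then $PY=O(\delta)$. Indeed $PY_z=P(H-z)^{-1}Y+O(\delta)$, and the first term is analytic inside the contour. Now by~(\ref{E:cook}) the backward evolution in~(\ref{E:inempty}) can be replaced by the free one. This includes the starting period, during which the packet moves only a bounded distance. The result is a free packet $Y$ on each side, at a distance at least of order $s$ from the wall, with $E>0$ by~(\ref{E:signs}). Each $Y_z=(H_a-z)^{-1}Y$ is again such a packet, so~(\ref{E:contour}) holds with $\delta\to0$ as $s\to\infty$.

\section{Pauli blocking for a wall of any width}
\label{S:pauli}

Suppose the wall moves uniformly for a time $t$ and is then brought to rest in a finite time, so that the complete evolution is $U=\Uoff\,e^{-iKt}\,\Uon$. Let $Q_\epsilon$ be the projector onto $H>\epsilon$, and $\bar Q_\epsilon=1-Q_\epsilon$. The number of quanta of one spin and given $k$ that are left with energy above $\epsilon>0$ is $N_\epsilon=\|Q_\epsilon UP\|_2^2$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. We will show that {\it for every $h>0$ and every $t$,}
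\beq
\sqrt{N_\epsilon}\le C_v\,(1+h)\left(\frac1h+\frac1\epsilon\right)^{1/2}
+C'\!\!\int_{\rm on,\,off}\!\!|v(t')|\,\d t' .
\label{E:bound}
\eeq
The integral covers only the starting and stopping periods. The constant $C_v$ depends only on $v$, and $C'$ only on $v,h,k,\epsilon$.

The idea is that $K$ is conserved, and that $H$ and $K$ can disagree in sign only near the wall. To make this precise we compare both with plane waves. Set $\chi_a=\sqrt{(1+ac)/2}$, and let $J\psi=(\chi_+\psi,\chi_-\psi)$, so that $J^\dagger J=1$. Let $L$ stand for $H$ or $K$, and let $u\,e^{ipx}$ be an eigenfunction of $L_a$ with unit spinor $u$ and eigenvalue $\ell$. Then
\beq
(L-\ell)\,\chi_a u\,e^{ipx}=-R\,u\,e^{ipx},
\eeq
\[
R=\sigma_3\left[(a-c)\chi_a p+ic\chi_a'+\tfrac i2c'\chi_a\right]
+h\sigma_1(2ip\chi_a'+\chi_a'')-iv\chi_a' ,
\]
with the last term absent for $L=H$. Each of $|\chi_a'|$, $|\chi_a''|$ and $c'\chi_a/2$ is bounded by $|a-c|\chi_a$, a function of unit norm. Hence $\|Ru\|\le C(1+h)(1+|p|)$.

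Let $1_I(L)$ be the spectral projector of $L$ for a half line $I$, and let $\Sigma$ project onto a set of plane waves whose eigenvalues $\ell$ are separated from $I$. The operator $1_I(L)J^\dagger\Sigma$ sends a plane wave to $-1_I(L)(L-\ell)^{-1}Ru\,e^{ipx}$.\footnote{To avoid unnormalizable states one may solve the Sylvester equation for this operator by integrating $e^{-\tau L}1_I(L)R\,\Sigma\,e^{\tau L_a}$ over $\tau>0$ or $\tau<0$, according to which side $I$ lies on. The resulting kernel is the one stated.} If the distance from $\ell$ to $I$ is at least a $v$-dependent multiple of $|E|+\epsilon$, then by~(\ref{E:signs})
\beq
\|1_I(L)J^\dagger\Sigma\|_2^2\le C_v(1+h)^2\sum_{a,\,{\rm branch}}
\int\d p\,\frac{1+p^2}{(|E|+\epsilon)^2}
\le C_v(1+h)^2\left(\frac1h+\frac1\epsilon\right).
\label{E:HS}
\eeq
(Constants may change from one expression to the next.)

Now put $\epsilon_n=[(1-v)/4]^n\epsilon$. Inserting projectors, and using the fact that $e^{-iKt}$ commutes with functions of $K$, we have
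\beq
\sqrt{N_\epsilon}\le\|Q_{\epsilon}\Uoff\bar Q_{\epsilon_1}\|_2
+\|Q_{\epsilon_1}1_{K\le\epsilon_3}\|_2
+\|1_{K>\epsilon_3}\bar Q_{\epsilon_5}\|_2
+\|Q_{\epsilon_5}\Uon\bar Q_0\|_2 ,
\label{E:four}
\eeq
in which $t$ no longer appears. In the second term insert $J^\dagger J$ between the projectors, and divide the plane waves into those with $E\le\epsilon_2$ and the rest. The former are separated as required from $H>\epsilon_1$. The latter have $\omega\ge(1-v)E>4\epsilon_3$, so they are separated as required from $K\le\epsilon_3$. Thus~(\ref{E:HS}) bounds both parts. In the third term divide at $E=\epsilon_4$. The lower waves have $\omega\le\epsilon_3/2$, with $\omega\le-(1-v)|E|$ when $E<0$, and the upper waves are separated from $H\le\epsilon_5$. So~(\ref{E:HS}) applies again.

For the last term of~(\ref{E:four}), choose a smooth function $g$ equal to $0$ on the negative axis and to $1$ above $\epsilon_5$. Then
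\[
\|Q_{\epsilon_5}\Uon\bar Q_0\|_2\le\|[g(H),\Uon]\|_2
\le\|[g(H),p]\|_2\int_{\rm on}|v(t')|\,\d t' .
\]
In the spectral representation of $H$, the kernel of $[g(H),p]$ is that of $[H,p]$ multiplied by $(g(E)-g(E'))/(E-E')$. This factor is bounded by a constant over $|E'+i|$, so $\|[g(H),p]\|_2\le C\|[H,p](H+i)^{-1}\|_2$. The latter is finite, because $[H,p]=\frac i2\sigma_3(c'p+pc')$ is of first order with exponentially decaying coefficients, and $(p^2+1)(H+i)^{-1}$ is bounded. The first term of~(\ref{E:four}) is handled in the same way, which completes the proof.

A steady flux at any energy would make $N_\epsilon$ grow in proportion to $t$ for small enough $\epsilon$. Whatever Hawking radiation there is must therefore be a transient.

\section{Modes of the effective spacetime}
\label{S:rel}

We turn now to the wide wall, $h\to0$. Let $K_0$ be $K$ with $h=0$. It is a symmetric first order system with bounded propagation speed, hence essentially self-adjoint on smooth functions of compact support~\cite{Chernoff}. On these functions $K\to K_0$, so
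\beq
e^{-iKt}\psi\to e^{-iK_0t}\psi\qquad(h\to0)
\label{E:strong}
\eeq
for each fixed $t$ and $\psi$. This says nothing about times as long as $t_c$, which will be dealt with in the next section.

\subsection{Stationary modes}

The two components of $\psi$ have velocities $u_1=c-v$ and $u_2=-c-v$, and the equation $K_0\psi=\omega\psi$ reads
\beq
u_1\psi_1'+\tfrac12u_1'\psi_1=i\omega\psi_1-k\psi_2,\qquad
u_2\psi_2'+\tfrac12u_2'\psi_2=i\omega\psi_2+k\psi_1 .
\label{E:ode}
\eeq
Notice that these equations are perfectly regular at the curvature singularity $x=0$. Their only singular points are the horizons, where $u_1$ or $u_2$ vanishes. Elsewhere they conserve the flux $u_1|\psi_1|^2+u_2|\psi_2|^2$.

Put $y=x-x_h$ and $\nu=\omega/\kappa$. The Frobenius exponents at $y=0$ are $0$ and $-\frac12+i\nu$. A distributional solution there is a multiple of the analytic solution, which has $\psi_2\ne0$, plus
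\beq
a_{R,L}\,(\kappa|y|)^{-1/2}|y|^{i\nu}\left[\binom10+O(y)\right],
\label{E:sing}
\eeq
with independent amplitudes $a_R$ for $y>0$ and $a_L$ for $y<0$. The flux jumps by $|a_R|^2+|a_L|^2$, so the black hole horizon is a source. By the symmetry $\Theta$, the white hole horizon is a sink for the lower component.

It is the sign of the momentum near the horizon that matters for the quantum state. As in~\cite{DR}, the Fourier transform of the leading term in~(\ref{E:sing}) is $b_\pm(\kappa|p|)^{-1/2}|p|^{-i\nu}$ for $\pm p>0$, where
\beq
\binom{b_+}{b_-}=\begin{pmatrix}\beta_+&\beta_-\\ \beta_-&\beta_+\end{pmatrix}
\binom{a_R}{a_L},\qquad
\beta_\pm=\frac{\Gamma(\frac12+i\nu)}{\sqrt{2\pi}}\,e^{\pm\pi\nu/2\mp i\pi/4}.
\label{E:beta}
\eeq
The matrix is unitary, and $|\beta_\pm|^2=1/(1+e^{\mp2\pi\nu})$. At the white hole horizon we define amplitudes $w_\pm$ in the same way, using the complex conjugate matrix with left and right interchanged. Superposing frequencies produces the horizon packets, which in momentum space are
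\begin{align}
\cB_\pm[F](t)&=\binom10\,(\kappa|p|)^{-1/2}F(t+\kappa^{-1}\ln|p|)\,e^{-ix_hp},
\label{E:B}\\
\cW_\pm[F](t)&=\binom01\,(\kappa|p|)^{-1/2}F(t-\kappa^{-1}\ln|p|)\,e^{+ix_hp}
\label{E:W}
\end{align}
for $\pm p>0$, and zero otherwise. Their norm is that of $F$. For a pair $F=(F_+,F_-)$ we write $\cB[F]=\cB_+[F_+]+\cB_-[F_-]$, and likewise for $\cW$.

\subsection{Scattering}
\label{S:scat}

Above threshold the solutions of~(\ref{E:ode}) form a four-dimensional space: there are two between the horizons, and one more free amplitude beyond each horizon. At spatial infinity they approach plane waves exponentially fast. Flux balance gives
\beq
|{\rm out}|^2+|w|^2=|{\rm in}|^2+|b|^2 ,
\eeq
where each symbol stands for a pair of amplitudes. A solution for which all of these vanish is zero in both exterior regions. Its analytic part at $x_h$ then vanishes too, so it is zero everywhere. There is consequently a unitary $4\times4$ matrix, smooth in $\omega$, which maps $({\rm in},b)$ to $({\rm out},w)$. We need only its blocks $\mathsf t:b\mapsto{\rm out}$ and $\mathsf r:b\mapsto w$, which satisfy
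\beq
\mathsf t^\dagger\mathsf t+\mathsf r^\dagger\mathsf r=1 .
\label{E:unit}
\eeq

Let $\Psi(t)$ be the superposition of these modes with outgoing data $({\rm out},w)=(\hat f,\hat G)$. A mode differs from its leading forms at the horizons and at infinity, joined by a partition of unity, by a square integrable function that depends continuously on $\omega$. By the Riemann--Lebesgue lemma this remainder drops out of $\Psi$ as $t\to\pm\infty$. Thus $\Psi$ approaches $\zeta^{\rm out}[f]+\cW[G]$ in norm in the future, and an incoming packet plus $\cB[\mathsf t^\dagger f+\mathsf r^\dagger G]$ in the past. At fixed times the free packets are continuous in $h$. Using~(\ref{E:out}) and~(\ref{E:strong}), we conclude that for the dispersive evolution
\begin{align}
e^{iKs}\phi_f&\simeq\cB[\mathsf t^\dagger f](-s)+\zeta^{\rm in}(-s),
\label{E:step1}\\
e^{2iKs}\,\cW[G](s)&\simeq\cB[\mathsf r^\dagger G](-s)+\zeta^{\rm in}(-s).
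\label{E:step2}
\end{align}
The profiles of the incoming packets will not be needed.

\section{Propagation through the singularity}
\label{S:core}

Going backward in time the packet $\cB_\pm$ blueshifts until dispersion carries it off the horizon. We will show that it then crosses the core intact and arrives at the white hole horizon. More precisely, {\it for every square integrable $F$,}
\beq
e^{-iK(t_c-2s)}\,\cW_\pm[F](s)\simeq-i\,e^{\pm i\theta}\,\cB_\pm[F](-s),
\qquad
\theta=\frac\pi h\left(1-\sqrt{1-v^2}\right),
\label{E:transfer}
\eeq
where $t_c=(2/\kappa)[\ln(2v/h)-vx_h]$ is the time~(\ref{E:tc}). Furthermore, {\it at every stage of this journey the packet is in its ground state:}
\beq
P\,\Uon^\dagger e^{iKt}\cB_+[F](-s)\simeq0\simeq
(1-P)\,\Uon^\dagger e^{iKt}\cB_-[F](-s)
\quad(0\le t\le t_c-2s).
\label{E:ground}
\eeq

All the maps involved are bounded uniformly, so it suffices to take $F$ smooth and of compact support. Since ${\cal C}\cB_+[F]=\cB_-[\bar F]$ and ${\cal C}\cW_+[F]=-\cW_-[\bar F]$, it also suffices to take $p>0$. We construct one approximate solution near the horizon and another across the core. Estimates of wavefunctions refer to the $L^2$ norm, with constants depending on $F$, $v$ and $k$.

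\subsection{Near the horizon}
\label{S:near}

Work in momentum space with the origin at $x_h$, so that $y=i\partial_p$, and let $q=hp$. We have
\beq
K=\begin{pmatrix}Y&h(p^2+k^2)-ik\\ h(p^2+k^2)+ik&-Y-2vp\end{pmatrix},
\eeq
where $Y=\frac12[(c-v)p+p(c-v)]=i\kappa(p\partial_p+\frac12)+Y_2$. The remainder obeys $\|Y_2\varphi\|\le C(\|y^2p\varphi\|+\|y\varphi\|)$ by Taylor's theorem. Consider the trial solution $\psi_{\rm near}=(\varphi,\gamma\varphi)$, with
\beq
\varphi=(\kappa p)^{-1/2}F(t+\kappa^{-1}\ln p)\,e^{i\Phi},\quad
\Phi=\frac{h^2p^3}{6\kappa v},\quad
\gamma=\frac q{2v}+\frac{q^3}{8v^3}+\frac{ik}{2vp}.
\label{E:near}
\eeq
On its support $p$ is within a fixed factor of $e^{-\kappa t}$, and we use it while $1\ll p\ll1/h$. The phase is chosen so that
\[
i\partial_t\varphi=i\kappa(p\partial_p+\tfrac12)\varphi+(q^2p/2v)\,\varphi .
\]
The two components of the residual $(i\partial_t-K)\psi_{\rm near}$ are therefore
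\begin{align}
&(q^2p/2v)\,\varphi-[h(p^2+k^2)-ik]\,\gamma\varphi-Y_2\varphi,\label{E:res1}\\
&(i\partial_t+Y)\,\gamma\varphi+(q^3p/4v^2-hk^2)\,\varphi.\label{E:res2}
\end{align}

A time derivative acting on $\varphi$ costs a factor $O(1)$. The operator $y$, acting on $\varphi$ times a power of $p$, gives $-q^2/2\kappa v+O(1/p)$. Hence $Y_2\varphi=O(q^4p+q^2+1/p)$. In~(\ref{E:res1}) the terms of order $q^2p$ cancel. In~(\ref{E:res2}) the leading part of $Y\gamma\varphi$ is $-(q^3p/4v^2)\varphi$, so the terms of order $q^3p$ cancel. What is left in both is $O(q^4p+q+1/p)$.

We use this solution from $t=-s$ back to the time $t_*$ defined by $he^{-\kappa t_*}=h^{2/9}$, at which $q\sim h^{2/9}$. Since $|\d t|=\d p/\kappa p$ and $q^4p=q^5/h$, the integrated residual is $O(h^{1/9}+e^{-\kappa s})$. At the other end, $\psi_{\rm near}(-s)\simeq\cB_+[F](-s)$.

\subsection{Across the core}
\label{S:wkb}

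At high momentum the classical trajectory of zero Killing energy is $hp=q(x)$, where now $q=\sqrt{v^2-c^2}$. It joins the two horizons, and is traversed with velocity $W=q^2/v$. The action and the time along it are
\beq
S=\int_0^xq\,\d x,\qquad
\tau=\int_0^x\frac{\d x}W=\frac1\kappa\left[\ln\frac{v+c}q-vx\right],
\label{E:tau}
\eeq
and $2S(x_h)/h=\theta$. Let $e=(\sqrt{v+c},\sqrt{v-c}\,)/\sqrt{2v}$, which is the eigenvector of $c\sigma_3+q\sigma_1$ with eigenvalue $v$, and let $e_\perp$ be a smooth real unit eigenvector with eigenvalue $-v$. For any spinor amplitude $A$,
\beq
e^{-iS/h}(i\partial_t-K)\,e^{iS/h}A
={\cal L}A-\frac qh(c\sigma_3+q\sigma_1-v)A+h\sigma_1(\partial_x^2-k^2)A,
\label{E:conj}
\eeq
where ${\cal L}=i\partial_t+iM\partial_x+\frac i2M'-k\sigma_2$ and $M=c\sigma_3+2q\sigma_1-v$. We take
\beq
\psi_{\rm core}=e^{iS/h}(\alpha e+\alpha_\perp e_\perp),\quad
\alpha=W^{-1/2}F(t-\tau),\quad
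\alpha_\perp=-\frac h{2vq}\,e_\perp\!\cdot{\cal L}(\alpha e).
\label{E:core}
\eeq
Since $e\cdot Me=W$ and $e\cdot\sigma_2e=0$, we have $e\cdot{\cal L}(\alpha e)=i(\partial_t\alpha+W\alpha'+\frac12W'\alpha)=0$. The $e_\perp$ component of ${\cal L}(\alpha e)$ is cancelled by the second term of~(\ref{E:conj}). The residual is thus $e^{iS/h}$ times ${\cal L}(\alpha_\perp e_\perp)+h\sigma_1(\partial_x^2-k^2)A$.

At a given time $q$ varies by only a fixed factor over the support, because $|\d\ln q/\d\tau|\le1$. Each $x$-derivative costs at most a factor $q^{-2}$. Moreover $Me=q\sigma_1e$, while $e'$ and $M'$ are $O(1/q)$. It follows that ${\cal L}(\alpha e)=O(1/q)$, that $\alpha_\perp=O(h/q^2)$, and that the residual is $O(h/q^4)$. Integrating with $\d t=\d x/W$, from the core out to $q\sim h^{2/9}$, we get an error $O(h^{1/9})$.

Nothing special happens to this solution at the singularity. The two branches of the spectrum are separated there by $2v^2/h$, and the spinor $e$ rotates smoothly through the core, much as it does for the static wall in~\cite{Vwall}.

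\subsection{Matching}

At the time $t_*$ we transform~(\ref{E:near}) to position space. After rescaling $p$ by $e^{-\kappa t_*}$, the integral has a fixed smooth amplitude of compact support, and a large parameter $q^3/h\sim h^{-1/3}$ in the phase. There is one stationary point, at $h^2p^2=-2\kappa vy$, with $\Phi''=h^2p/\kappa v>0$. The stationary phase formula gives for the upper component
\beq
e^{i\pi/4}\,\frac{\sqrt v}{hp}\,F(t_*+\kappa^{-1}\ln p)\,e^{-ih^2p^3/3\kappa v},
\eeq
evaluated at this point. The error is $O(h^{1/3})$, since it is of this relative size where the stationary point lies in or near the support, and integration by parts gives rapid decay elsewhere. The lower components of both solutions are $O(h^{2/9})$.

At the stationary point $hp=q(x)[1+O(q^2)]$, and from~(\ref{E:tau})
\[
-\frac{h^2p^3}{3\kappa v}=\frac{S(x)}h-\frac\theta2+O(q^5/h),\qquad
\kappa^{-1}\ln p=\frac{t_c}2-\tau(x)+O(q^2).
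\]
Therefore
\beq
\psi_{\rm near}(t_*)=e^{i\pi/4-i\theta/2}\,\psi_{\rm core}(t_*+t_c/2)+O(h^{1/9}).
\eeq
Combining the three estimates, we find
\beq
e^{iK(t_c/2-s)}\,\cB_+[F](-s)\simeq e^{i\pi/4-i\theta/2}\,\psi_{\rm core}(0).
\label{E:half}
\eeq

The other half of the journey follows by symmetry. With $\tilde F(t)=\bar F(-t)$, the map $\Theta$ takes $\cB_+[\tilde F](-s)$ to $\cW_+[F](s)$. It also takes the leading term of $\psi_{\rm core}(0)$ with profile $\tilde F$ to that with profile $F$. Hence
\[
e^{-iK(t_c/2-s)}\,\cW_+[F](s)\simeq e^{-i\pi/4+i\theta/2}\,\psi_{\rm core}(0),
\]
and comparison with~(\ref{E:half}) proves~(\ref{E:transfer}).\footnote{The phase can be checked independently for the linear profile $c=\kappa x$. At $k=\omega=0$ the momentum space solution that decays as $p\to+\infty$ has $\psi_1-i\psi_2=p^{-1/2}D_n$ and $\psi_1+i\psi_2=i\sqrt n\,p^{-1/2}D_{n-1}$, where the parabolic cylinder functions have argument $p\sqrt{2h/\kappa}$ and $n=v^2/2h\kappa$. For large $n$ the ratio $\psi_1/\psi_2$ at $p=0$ approaches $-ie^{i\pi n}$, which agrees with~(\ref{E:transfer}) at small $v$.}

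\subsection{The state of the modes}

It remains to prove~(\ref{E:ground}). We may replace $e^{iKt}\cB_+[F](-s)$ by the appropriate explicit solution $\psi$, which is $\psi_{\rm near}$, $\psi_{\rm core}$, or the image of one of these under $\Theta$. Let $\lambda$ be its momentum scale, $e^{-\kappa t}$ or $q/h$ respectively, and set $\eta=p/\lambda$ and $\mu=h\lambda$. If~(\ref{E:ground}) failed, it would fail along a sequence with $h\to0$, $\lambda\to\infty$, and $\mu$ tending to a finite limit $\mu_0\ge0$. Along such a sequence $\|K\psi\|=O(1)$, since both $\partial_t\psi$ and the residual are bounded. Also $\psi$ is concentrated, up to $o(1)$ in norm, where $|x|\le x_h+1$ and $\eta$ lies in a fixed compact subset of $(0,\infty)$. For $\psi_{\rm near}$ this follows from its support and the action of $y$. For $\psi_{\rm core}$ it follows from its support and integration by parts in the Fourier transform, with the large parameter $q^3/h$.

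We now use Weyl quantization in the variables $(x,\eta)$, with $1/\lambda$ as Planck's constant. Two standard facts are needed~\cite{Zworski}. For smooth matrix symbols, with $f$ compactly supported and $g$ of at most polynomial growth,
\[
\Op(f)\Op(g)=\Op\!\left(fg+\frac{\{f,g\}}{2i\lambda}\right)+O(\lambda^{-2}),
\qquad \|\Op(f)\|\le\sup\|f\|+o(1),
\]
and similarly for the product in the other order. Here $\{f,g\}=\partial_\eta f\,\partial_xg-\partial_xf\,\partial_\eta g$. The argument is a version of Egorov's theorem for systems~\cite{BG}, which we spell out since the generator depends on time.

The generator of the evolution is $\lambda\Op(\mathsf k)+\mathsf k_1$, with
\beq
\mathsf k=\eta\,[c\sigma_3+\mu\eta\sigma_1-v(t)],\qquad
\mathsf k_1=k\sigma_2+hk^2\sigma_1 .
\eeq
The eigenvalues of $\mathsf k$ are $\omega_\pm=\pm{\cal E}-v(t)\eta$, where ${\cal E}=\eta\sqrt{c^2+\mu^2\eta^2}$. Let $\Pi$ be the projector onto the upper one. At $t=0$, and for $\eta>0$, $\mathsf k$ is invertible except on the curve $c^2+\mu^2\eta^2=v^2$.

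Choose a cutoff $\rho$, compactly supported in $\eta>0$, with $\Op(\rho)\psi=\psi+o(1)$. Choose also a cutoff $0\le a\le1$ that equals one near the part of the limiting curve in the support of $\rho$, and vanishes outside a slightly larger neighborhood. Then $\rho(1-a\Pi)$ is a smooth compactly supported symbol times $\mathsf k$. Since $\Op(\mathsf k)\psi=O(1/\lambda)$, this gives
\beq
\Op(a\Pi)\psi=\psi+o(1).
\label{E:micro}
\eeq

Next transport $a$ backward to $t=-t_1$ along the Hamiltonian flow of $\omega_+$. Its support stays away from the points where ${\cal E}=0$. Indeed $|\d\ln\eta/\d t|\le1$, which settles the case $\mu_0>0$. If $\mu_0=0$ the limiting trajectories start at $x=\pm x_h$ and obey $\d x/\d t=|c|-v(t)$. Because $0\le v(t)\le v$, going backward they remain in $x\ge x_he^{-t_1}$ and $x\le-x_h$ respectively. By continuity of the flow, the same conclusion holds for a small enough neighborhood and $\mu$ near $\mu_0$.

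The rate of change of the expectation value of $\Op(a\Pi+a_1/\lambda)$ is, up to $O(1/\lambda)$, the expectation value of the operator with symbol
\beq
\partial_ta\,\Pi+\tfrac12\left(\{\mathsf k,a\Pi\}-\{a\Pi,\mathsf k\}\right)
+i[\mathsf k_1,a\Pi]+i[\mathsf k,a_1].
\eeq
Write $\mathsf k=\omega_-+2{\cal E}\Pi$, and recall that derivatives of $\Pi$, like commutators with it, are off-diagonal with respect to $\Pi$. The terms containing $\{\Pi,\Pi\}$ cancel, so the diagonal part is $(\partial_ta+\{\omega_+,a\})\Pi=0$. The off-diagonal part can be cancelled by a smooth choice of $a_1$, since ${\cal E}$ is bounded below on the support. (A jump in $v(t)$ changes $a_1/\lambda$ only by $O(1/\lambda)$.) With $\psi'=\Uon^\dagger\psi$ and $a$ evaluated at $-t_1$, equation~(\ref{E:micro}) thus becomes
\beq
\langle\psi',\Op(a\Pi)\psi'\rangle=\|\psi'\|^2+o(1).
\label{E:expect}
\eeq

Finally, apply~(\ref{E:contour}) to the static Hamiltonian $H/\lambda$, with $Y_z=\Op(a\Pi/({\cal E}-z))$ and a contour enclosing the values of ${\cal E}$ on the support of $a$. It gives $P\,\Op(a\Pi)=O(1/\lambda)$. As $\Op(a\Pi)$ is self-adjoint, the left side of~(\ref{E:expect}) is then at most $\|(1-P)\psi'\|^2+o(1)$. Hence $P\psi'\to0$, which proves~(\ref{E:ground}).

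\section{Hawking effect and the baby universe}
\label{S:hawking}

\subsection{Occupation numbers}

We can now follow an outgoing mode backward as far as we like. By~(\ref{E:step1}) it becomes an incoming packet plus a packet on the black hole horizon. By~(\ref{E:transfer}) the latter crosses to the white hole horizon. By~(\ref{E:step2}) it then becomes another incoming packet plus a new packet on the black hole horizon, the whole cycle having taken the time $t_c$. After $j$ cycles
\beq
e^{iK(jt_c+s)}\phi_f\simeq\cB[X_jf](-s)+\hbox{incoming packets evolved backward},
\label{E:cycle}
\eeq
where
\beq
X_j=(\mathsf r^\dagger\mathsf D^\dagger)^j\,\mathsf t^\dagger,\qquad
\mathsf D=-i\,{\rm diag}(e^{i\theta},e^{-i\theta}).
\eeq
The dependence of $\theta$ on $h$ does no harm in this iteration, since for fixed $j$ each profile is a finite sum of $h$-independent profiles multiplied by phases.

The incoming packets are empty by~(\ref{E:inempty}). By~(\ref{E:ground}) the positive momentum part of the horizon packet is empty and the negative momentum part is full. Inserting~(\ref{E:cycle}) in~(\ref{E:n}), we arrive at our main result. {\it For each $j=0,1,2,\dots$,}
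\beq
n_f(t)\simeq\int\d\omega\,\big|(X_j\hat f)_-\big|^2
\qquad\big(jt_c+s\le t\le(j+1)t_c-s\big),
\label{E:main}
\eeq
{\it and for all $t\ge jt_c+s$, $n_f(t)$ is at most $\|X_jf\|^2$, up to an error that vanishes in the same limit.} The second statement holds because only the first term of~(\ref{E:cycle}) can contribute at any later time. The radiation is thus constant within each period $t_c$, and changes in steps from one period to the next.

The Pauli principle shows up as a sum rule. By~(\ref{E:unit}), $X_jX_j^\dagger=(\mathsf m^\dagger)^j(1-\mathsf m^\dagger\mathsf m)\,\mathsf m^j$ with $\mathsf m=\mathsf D\mathsf r$. The sum over $j$ telescopes, so $\sum_jX_jX_j^\dagger\le1$. Let $n_j^{R}$ and $n_j^{L}$ be the occupation numbers at a given frequency on the two sides in the $j$th period. The lower diagonal element of this inequality reads
\beq
\sum_{j\ge0}\big[n_j^R(\omega)+n_j^L(\omega)\big]\le1 .
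\label{E:sum}
\eeq
Its trace gives $\sum_j\|X_jf\|^2\le2$. As $\|X_jf\|$ is nonincreasing, $\|X_jf\|^2\le2/(j+1)$, so the radiation dies out for every $k$ and $\theta$.

\subsection{Hawking effect}

Consider the first period, and a packet leaving on the right. The corresponding stationary mode is the one that vanishes for $x<x_h$ and is given by~(\ref{E:sing}) just outside. With $a_R=1$, flux conservation gives $|{\rm out}_R|^2=1+|{\rm in}_R|^2\equiv1/{\cal G}$. The quantity ${\cal G}(\omega,k)\in(0,1]$ is the usual greybody factor of the exterior region. From~(\ref{E:beta}) and~(\ref{E:main}) we obtain
\beq
n_f(t)\simeq\int\d\omega\,|\hat f_R|^2\,
\frac{{\cal G}(\omega,k)}{e^{\omega/T_H}+1}
\qquad(s\le t\le t_c-s).
\label{E:thermal}
\eeq
This is Hawking radiation, and it does not depend on how the wall was started. For $t$ beyond $t_c/2$ the mode lay on the far side of the core when the black hole formed, so~(\ref{E:thermal}) includes modes that have passed through the singularity.

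At normal incidence, $k=0$, which is the case described by the two-dimensional spacetime of~\cite{JK}, everything is explicit. The equations~(\ref{E:ode}) decouple. The upper component connects the black hole horizon only to the outgoing waves, and the lower component connects the incoming waves only to the white hole horizon. Hence ${\cal G}=1$ and $\mathsf r=0$, and $\mathsf t^\dagger$ is the matrix in~(\ref{E:beta}) once the phases of the outgoing waves are suitably chosen. Since $X_1=0$,
\beq
n_f(t)\simeq0\qquad(k=0,\quad t\ge t_c+s).
\eeq
The radiation lasts for just one period. The successive attenuations found in~\cite{CJ} are here replaced by a single complete shutoff.

\subsection{Where the partners go}

Staying with $k=0$, let us look at both sides of the wall during the first period. Equation~(\ref{E:main}) gives $n_f\simeq\int\d\omega\,\hat f^\dagger\mathsf n\hat f$, where in the basis $(R,L)$
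\beq
\mathsf n(\omega)=\frac1{2\cosh\pi\nu}
\begin{pmatrix}e^{-\pi\nu}&-i\\ i&e^{\pi\nu}\end{pmatrix},
\qquad \pi\nu=\frac\omega{2T_H}.
\label{E:cov}
\eeq
On the left the occupation number is $1/(e^{-\omega/T_H}+1)$. The baby universe therefore receives radiation at the {\it negative} temperature $-T_H$, and the sum rule~(\ref{E:sum}) is saturated. An inverted distribution of this kind was seen behind the horizon in~\cite{MBV}. Here it crosses the singularity and escapes to infinity as real, positive energy quasiparticles, and each Hawking partner is a vacancy in this stream.

The matrix~(\ref{E:cov}) is a projector, so the limiting Gaussian state of the two streams together is pure. Thus {\it all} of the entanglement of the Hawking radiation is with the baby universe. Stopping the wall after the packets have left does not alter this, since they move at unit speed in the superfluid frame and the estimate~(\ref{E:cook}) continues to hold.

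This differs from the picture in~\cite{JK}, in which the partners are turned back at the white hole horizon. That picture results if a partner stays on one branch of the energy spectrum. At low momentum, however, the branches nearly touch at the core, where their separation is only $2hp^2$. What the partner preserves is $\sigma_3$, and its velocity $c-v$ remains negative all the way to $x=-\infty$.

\subsection{Information loss}

What of a quantum that is thrown into the black hole? At $k=0$ it belongs to the lower component, so it crosses the horizon and the core and piles up on the white hole horizon, with amplitudes $w_\pm=\bar\beta_\mp$. If the wall keeps moving, the two signs of momentum are carried back through the singularity with the phases~(\ref{E:transfer}), and they interfere at the black hole horizon. The amplitude to emerge on the right is
\[
\sum_\pm\bar\beta_\pm(-ie^{\pm i\theta})\bar\beta_\mp=-2i\cos\theta\;\bar\beta_+\bar\beta_- .
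\]
In the limit $h\to0$ the quantum therefore returns to the outside world, after a delay $t_c+O(1)$, with probability
\beq
{\cal R}(\omega)=\frac{\cos^2\theta}{\cosh^2(\omega/2T_H)},\qquad
\theta=\frac{\pi d}\xi\left(1-\sqrt{1-v^2/c_\perp^2}\right),
\label{E:return}
\eeq
where we have restored the units. Otherwise it leaves on the left. Quanta with $\omega\gg T_H$ are lost to the baby universe, while those with $\omega\ll T_H$ come back almost surely when $\theta$ is a multiple of $\pi$. The angle $\theta$ is the phase space area of the negative Killing energy states in the ergoregion, so the return probability is sensitive to the short distance physics even though the Hawking spectrum is not.

We close this section with an estimate, which is not part of what we have proved. Multiplying the thermal entropy flux $\pi T_H/6$ of the $k=0$ channel (both spins) by the duration $t_c$ gives $\frac16\ln(d/\xi)$ at leading order, whatever the speed of the wall. To establish this one would need control of the state that is uniform in frequency, rather than packet by packet.

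\section{Conclusion}

A wide domain wall set in motion does emit Hawking radiation. The ground state condition at its horizon can be derived from the initial state, and it survives passage through the singularity. The radiation ceases to be thermal after the time~(\ref{E:tc}), when modes that have already scattered at the white hole horizon begin to arrive, and for no width of the wall is there a steady flux.

Several things are left to do. We have not found the spectrum of the transient for $d\sim\xi$, nor the radiation at frequencies that grow with $d/\xi$. The latter is likely to dominate the energy loss, since the stream behind the wall is inverted, and it would be needed for a calculation of the back-reaction on the motion of the wall.

\end{document}
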